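\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\cnt}{\mathsf{n}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bom}{{\boldsymbol{\omega}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Assumption}

\begin{document}

\title[Power-law spectra of matrices trained by SGD]{Global law and power-law tails of weight and conjugate kernel matrices trained by stochastic gradient descent}
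\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60H25, 68T07}
\keywords{Trained weight matrices, conjugate kernel, heavy-tailed spectra, stochastic gradient descent, Kesten recursion}

\begin{abstract}
We consider a weight matrix \(W\) trained by online stochastic gradient descent with constant step size, and the conjugate kernel built from \(f(WX)\), when all dimensions grow proportionally. Inputs and label noise are Gaussian, and the input covariance has a spike that carries a fixed fraction of the variance. For the first layer of a deep piecewise linear network with well-conditioned, slowly varying upper layers, we prove that every limit of the empirical spectral measure has a tail bounded below by a power, however small the step size. For a linear layer we identify the limit through a scalar equation and show that its tail is asymptotic to \(Kx^{-\kappa}\), where \(2\kappa\) is a Kesten exponent determined by the step size and the batch size. The entries of \(W\) are nevertheless asymptotically Gaussian, and the conjugate kernel inherits the exponent even for bounded activations such as \(\tanh\). At the stability threshold the exponent jumps to \(1/\min(\kappa,2)\).
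\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper concerns the eigenvalue distribution of a weight matrix \(W\) produced by training, and that of the conjugate kernel formed from the features \(f(WX)\). When \(W\) has independent light-tailed entries, the global law of the conjugate kernel is due to Pennington and Worah~\cite{PW} and to Benigni and P\'ech\'e~\cite{BP}. Trained weights look different: Martin and Mahoney~\cite{MM} observed that their eigenvalue histograms commonly have power-law tails. This observation led Guionnet and Piccolo~\cite{GP} to give \(W\) independent heavy-tailed entries and to compute the limiting moments of the resulting kernel. Their model takes the heavy tails as given. To prove that training creates them in the spectrum was posed as a problem by Hodgkinson and Mahoney~\cite{HM}. Hodgkinson, Wang and Mahoney~\cite{HWM} later stressed that trained matrices have heavy-tailed eigenvalues but not heavy-tailed entries, and asked whether a recursion of Kesten type can account for both facts.

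We prove that stochastic gradient descent (SGD) does create such spectra, from data in which neither the entries nor the covariance eigenvalues follow a power law. The mechanism needs two features of the inputs: one direction carries a fixed fraction of their variance, and another fixed fraction is spread over many directions. Along the first direction, a run of large inputs makes SGD overshoot repeatedly, so that the error grows geometrically. Such a burst is corrected within a few steps. Meanwhile the large gradients have also been written into the other directions, where they decay only after a number of steps proportional to the dimension. The matrix therefore records a macroscopic number of past bursts. They point in different directions, and each contributes a large eigenvalue.

\subsection{Model and main results}

Inputs belong to \(\R^{n+1}\), with coordinates indexed by \(0,\dots,n\). The network is \(x\mapsto\mathcal H(Wx)\), where \(W\in\R^{p\times(n+1)}\) and \(\mathcal H\colon\R^p\to\R^{p'}\) stands for the first activation and all later layers. We fix a constant \(\Lambda\ge1\), a step size \(\eta>0\) and a batch size \(b\ge1\), and put \(\gamma=\eta/b\). At time \(t\ge1\) the algorithm receives \(b\) samples \((x_{tj},y_{tj})\). Let \(\mathcal F_0\) contain the initial weights and the target function \(f_*\), and let \(\mathcal F_t\) contain in addition the samples up to time \(t\).

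\begin{hyp}[Data]\label{hyp:data}
We have \(y_{tj}=f_*(x_{tj})+\varepsilon_{tj}\), where the vectors \(x_{tj}\sim\mathcal N(0,\Sigma)\) and \(\varepsilon_{tj}\sim\mathcal N(0,I_{p'})\) are independent of each other and of \(\mathcal F_0\).
\begin{enumerate}
\item[(a)] The matrix \(\Sigma\) is diagonal, \(\Sigma_{00}=1\) and \(\tr\Sigma\le\Lambda\). Every diagonal entry lies either in \([\Lambda^{-1},\Lambda]\) (the \emph{spikes}) or in \([(\Lambda n)^{-1},\Lambda/n]\) (the \emph{bulk}).
\item[(b)] The target satisfies \(\E|f_*(x_{11})|^4\le\Lambda p^2\).
\end{enumerate}
\end{hyp}

\begin{hyp}[Upper layers]\label{hyp:net}
The map used at time \(t\) has the form \(\mathcal H_t(h)=J_t(\omega_t(h))h\), where \(\omega_t\) takes values in a fixed set \(\Omega\) with \(|\Omega|\le e^{\Lambda p}\), and \(J_t,\omega_t\) are \(\mathcal F_{t-1}\)-measurable. For a deterministic sequence \(\delta_n\to0\), all \(t\) and all \(\omega\in\Omega\),
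\[
\Lambda^{-1}I\preceq J_t(\omega)^\top J_t(\omega)\preceq\Lambda I,\qquad \|J_{t+1}(\omega)-J_t(\omega)\|\le\delta_n.
\]
\end{hyp}

The main example is a leaky ReLU network of any fixed depth, without biases, whose upper weight matrices \(M_i\) have \(O(p)\) rows and satisfy \(cI\preceq M_i^\top M_i\preceq CI\). Here \(\omega\) lists the signs of the preactivations and \(J(\omega)\) is the Jacobian. Residual blocks \(h\mapsto h+M'\,\mathrm{ReLU}(Mh)\) with \(\|M\|,\|M'\|\le1/2\) are also allowed. The upper layers may be frozen, or trained by any rule that preserves these bounds and moves them by \(o(1)\) per step. In the latter case they can change completely over the \(n\) or more steps that we consider.

The first layer is trained by SGD on the square loss:
\begin{equation}\label{eq:sgd}
W_t=W_{t-1}-\gamma\sum_{j=1}^b g_{tj}x_{tj}^\top,\qquad g_{tj}=J_{tj}^\top\big(J_{tj}W_{t-1}x_{tj}-y_{tj}\big),
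\end{equation}
where \(J_{tj}=J_t(\omega_t(W_{t-1}x_{tj}))\). Given a test matrix \(X\in\R^{(n+1)\times m}\), independent of the training, and an activation \(f\) acting entrywise, the two matrices of interest are
\[
M_t=\frac1p\,W_t^\top W_t\qquad\text{and}\qquad M_t^f=\frac1p\,f(W_tX)^\top f(W_tX).
\]
Up to the factor \(p/m\), the second has the same nonzero eigenvalues as the conjugate kernel of~\cite{GP}.

\begin{hyp}[Proportional regime]\label{hyp:dim}
As \(n\to\infty\), \(n/m\to\phi\) and \(n/p\to\psi\) with \(\phi,\psi\in(0,\infty)\). Moreover \(p'\le\Lambda p\) and \(\E\|W_0\|_F^2\le\Lambda pn\).
\end{hyp}

We write \(\hat\mu_M\) for the empirical spectral measure of a symmetric matrix \(M\), and \(\bar\mu(x)=\mu((x,\infty))\) for the tail of a measure \(\mu\).

\begin{thm}[Heavy tails in deep networks]\label{thm:deep}
Under Assumptions~\ref{hyp:data}--\ref{hyp:dim} there are constants \(\eta_0=\eta_0(\Lambda)>0\) and \(C_0=C_0(\Lambda,b)\) with the following property. Let \(0<\eta\le\eta_0\) and \(t=t_n\ge n\). Then the random measures \(\hat\mu_{M_t}\) are tight, and each of their subsequential limits in distribution \(\mu\) satisfies, almost surely,
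\begin{equation}\label{eq:deep}
x^{-C_0/\eta}\le\bar\mu(x)\le x^{-1}\qquad\text{for all sufficiently large }x.
\end{equation}
The same holds for \(M_t^f\) if \(f(u)=\max(u,\alpha u)\) with \(\alpha\in[0,1]\) and the columns of \(X\) are independent with law \(\mathcal N(0,\Sigma)\).
\end{thm}

The content of the theorem is the lower bound. It holds for every admissible initialization and target, including \(W_0=0\) and \(f_*=0\), and it does not require the loss to be convex. For a linear layer we can go much further and compute the limit.

\begin{hyp}[Linear layer]\label{hyp:lin}
The map \(\mathcal H_t\) is the identity of \(\R^p\), \(\Sigma=\diag(1,\frac\beta nI_n)\) with \(\beta>0\), and \(f_*(x)=W_*x\), where \(W_*\) has i.i.d.\ \(\mathcal N(0,\sigma_*^2)\) entries and \(\sigma_*\ge0\).
\end{hyp}

For \(0<\eta<2b/(b+2)\), set
\[
\theta=\gamma\beta,\qquad r=1+\frac{\gamma}{2-\eta-2\gamma}.
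\]
On this interval \(\theta r\) increases from \(0\) to \(\infty\). Let \(\eta_c\) be the step size at which \(\theta r=2\). It is the threshold of mean-square stability, and for \(\eta<\eta_c\) we put \(q=\gamma r/(2-\theta r)\).

Let \(\xi_t\in\R^b\) collect the \(0\)th coordinates of the inputs at time \(t\), and let \(a_t=1-\gamma|\xi_t|^2\). The \emph{response matrix} \(R=R_L\) is the upper triangular matrix with \(L\times L\) blocks of size \(b\) given by
\begin{equation}\label{eq:R}
R_{tt}=I_b,\qquad R_{st}=-\gamma\,a_{s+1}\cdots a_{t-1}\,\xi_s\xi_t^\top\quad(s<t).
\end{equation}
It does not depend on \(n\). For \(u\in[0,1)\) and \(w>0\), define
\begin{equation}\label{eq:F}
F(u,w)=\lim_{L\to\infty}\frac1{bL}\,\E\log\det\Big[(1-u)\big(I+\gamma\theta wR^\top R\big)+u(I-\theta R)^\top(I-\theta R)\Big].
\end{equation}
The limit exists by Lemma~\ref{lem:Psi}. A probability measure \(\varrho\) on \([0,\infty)\) is determined by the values, on any interval of \(w>0\), of
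\[
T_\varrho(w)=\int\frac{wx}{1+wx}\,\mathrm d\varrho(x).
\]
We denote by \(\MP_c\boxtimes\varrho\) the free multiplicative convolution of \(\varrho\) with the Marchenko--Pastur law of ratio \(c\) and mean one, and by \(c_0+c_1\varrho\) the image of \(\varrho\) under \(x\mapsto c_0+c_1x\). The next four theorems are stated under Assumptions~\ref{hyp:data}, \ref{hyp:dim} and~\ref{hyp:lin}.

\begin{thm}[Global law]\label{thm:global}
Let \(\eta<\eta_c\). There is a probability measure \(\rho\) on \([0,\infty)\) such that, for every \(w>0\), the number \(T_\rho(w)\) is the unique solution \(u\in[0,1)\) of
\[
F(u,w)=0.
\]
If \(t/n\to\infty\), then \(\hat\mu_{M_t}\) converges weakly in probability to \(\mu=\MP_\psi\boxtimes(\sigma_*^2+\rho)\).
\end{thm}

If the \(\xi_t\) are replaced by zero, then \(R=I\) and the equation is solved by a point mass, which corresponds to a Marchenko--Pastur spectrum. The spike changes this at every step size. Since \(\E a_1^2=1-\eta(2-\eta-2\gamma)<1\) and \(a_1\) is unbounded, there is a unique \(\kappa>1\) with
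\begin{equation}\label{eq:kappa}
\E|a_1|^{2\kappa}=\E\Big|1-\frac\eta b\chi_b^2\Big|^{2\kappa}=1.
\end{equation}
Let \(P_\infty\) have the stationary law of the recursion \(P_t=a_t^2P_{t-1}+\gamma^2|\xi_t|^2\) and be independent of \((\xi_t)_{t\ge1}\). Put \(\mathfrak m=\E[|a_1|^{2\kappa}\log a_1^2]>0\). The coefficients of the recursion have all moments and \(\log a_1^2\) has a density. The Kesten--Goldie theorem (\cite{Kesten}, \cite[Theorem~4.1]{Goldie}) therefore gives
\begin{equation}\label{eq:KG}
\Pp(P_\infty>x)\sim K_0x^{-\kappa},\qquad K_0=\frac{\E\big[(a_1^2P_\infty+\gamma^2|\xi_1|^2)^\kappa-(a_1^2P_\infty)^\kappa\big]}{\kappa\,\mathfrak m}\in(0,\infty).
\end{equation}

\begin{thm}[Power law]\label{thm:tail}
For every \(0<\eta<\eta_c\), the measure \(\rho\) has mean \(q\), and as \(x\to\infty\),
\[
\bar\mu(x)\sim\bar\rho(x)\sim Kx^{-\kappa},\qquad K=\frac{\mathfrak m\,K_0^2}{\eta\beta(2-\theta r)}\Big(\frac{2\beta}{2-\theta r}\Big)^{\kappa}.
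\]
\end{thm}

The exponent depends only on the step size and the batch size. The next result shows that the power law is not visible in the entries and that it passes to the conjugate kernel. As in~\cite{GP}, the test matrix now has i.i.d.\ entries.

\begin{thm}[Entries and conjugate kernel]\label{thm:ck}
Let \(\eta<\eta_c\), \(t/n\to\infty\) and \(\sigma_w^2=\sigma_*^2+q\).
\begin{enumerate}
\item[(a)] The empirical distribution of the entries of \(W_t\) converges weakly in probability to \(\mathcal N(0,\sigma_w^2)\).
\item[(b)] Let the entries of \(\sqrt n\,X\) be i.i.d.\ with a fixed centered sub-Gaussian law of variance one, and let \(f\) be Lipschitz and not constant. For \(\zeta\sim\mathcal N(0,\sigma_w^2)\), put \(c_1=(\E f'(\zeta))^2\) and \(c_0=\var f(\zeta)-\sigma_w^2c_1\). Then \(\hat\mu_{M_t^f}\) converges weakly in probability to
\[
\mu^f=\MP_{\psi/\phi}\boxtimes(c_0+c_1\varsigma),
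\]
where \(\varsigma\) is the probability measure on \([0,\infty)\) with \(\bar\varsigma(x)=\phi\,\big(\MP_\phi\boxtimes(\sigma_*^2+\rho)\big)\big((\phi x,\infty)\big)\) for \(x>0\). If \(c_1>0\), then \(\overline{\mu^f}(x)\sim\phi^{1-\kappa}c_1^\kappa Kx^{-\kappa}\).
\end{enumerate}
\end{thm}

These trained weights thus behave differently from independent heavy-tailed ones. In~\cite{GP}, where \(f\) is bounded, the limit has moments of all orders and depends on the law of the entries of \(X\). Here it does not depend on that law, and it has a power tail for \(f=\tanh\) or \(f(x)=xe^{-x^2}\). Our last result describes the largest stable step sizes.

\begin{thm}[Edge of stability]\label{thm:edge}
Let \(\kappa_c>1\) solve~\eqref{eq:kappa} at \(\eta=\eta_c\), and assume \(\kappa_c\ne2\). As \(\eta\uparrow\eta_c\), the measure \(\mu\) converges weakly to a probability measure \(\mu_c\), and for some \(K_c\in(0,\infty)\),
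\[
\bar\mu_c(x)\sim K_c\,x^{-1/\min(\kappa_c,2)}.
\]
\end{thm}

In particular \(\mu_c\) has infinite mean. Its tail index is that of a L\'evy covariance matrix~\cite{BDG} with stability index \(2/\min(\kappa_c,2)\in[1,2)\).

All five theorems concern one-pass SGD with noisy labels and an output dimension comparable to the width. They do not cover adaptive optimizers, or the training of all layers at the same rate. For nonlinear networks we obtain~\eqref{eq:deep}, but neither the uniqueness of the limit nor its exact exponent.

\subsection{Related work}

G\"urb\"uzbalaban, \c Sim\c sekli and Zhu~\cite{GSZ} and Hodgkinson and Mahoney~\cite{HM} recognized SGD on a quadratic loss as a Kesten recursion; see also Damek and Mentemeier~\cite{DM}. The idea that multiplicative noise is a source of heavy tails is theirs. Their results describe the probability that an iterate of fixed dimension is large. Ours describe a positive fraction of the eigenvalues of one typical iterate.

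Spectra of matrix Kesten recursions were studied by Gauti\'e, Bouchaud and Le Doussal~\cite{GBL} and by Ko\l odziejek and Szpojankowski~\cite{KS26}. For the free analogue, Belinschi, Ko\l odziejek and Szpojankowski~\cite{BKS} found a power tail in the critical case. In our model the power law holds on the whole stable range of step sizes, because the spike stays one-dimensional and its fluctuations are not averaged out as \(n\to\infty\).

For trained networks, the emergence of outliers is analyzed in~\cite{Ba,DD}. Wang, Engel, Sarwate, Dumitriu and Chiang~\cite{WESDC} proved that the bulk is unchanged in a regime of small steps. They observed heavy tails numerically in other regimes, as did Kothapalli et al.~\cite{Kotha}. Defilippis et al.~\cite{Defi} derived power-law weight spectra from targets that follow a power law, and the authors of~\cite{HWM} proposed a high-temperature ensemble as a model of trained matrices. We know of no earlier proof that a training algorithm produces a power tail in the limiting spectrum, on an open set of hyperparameters, when none is present in the data.

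The response matrix is the resolvent of a one-dimensional random recursion. Kesten exponents are known to govern singularities of such systems: see Derrida and Hilhorst~\cite{DH} for Lyapunov exponents and Dorsch and Schulz-Baldes~\cite{DS} for densities of states. The square of Kesten's constant also appears for random walks in random environment~\cite{ESZ}. For the stability of regularly varying tails under free multiplicative convolution, see~\cite{KS22}; we prove the case that we need. Theorem~\ref{thm:ck}(b) uses the global law of Fan and Wang~\cite{FW}.

\subsection{Outline of proofs}

For Theorem~\ref{thm:deep}, we test \(W_t\) against the basis dual to the last \(cn\) inputs. This isolates the individual gradients. During a burst, the label noise of the first sample is amplified in all \(p\) directions. Once the activation patterns are fixed the amplification is linear, and we make it strong enough to pay for a union bound over the patterns. The last gradient of each burst is then far from the span of the earlier ones. This bounds a determinant from below, and hence a product of singular values of \(W_t\).

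For a linear layer, the rows of \(W_t-W_*\) are Gaussian given the inputs, up to a transient term. Their covariance satisfies a matrix recursion. If \(B\) is the bulk block of its stationary solution, then \(\log\det(I+wB)\) has mean increment zero. We compute the increment over \(L\) steps as \(n\to\infty\). It depends on \(B\) only through \(T_{\hat\mu_B}(w)\), which gives the equation \(F=0\).

The tail of \(\rho\) is encoded in the singularity of \(F\) at the origin, which comes from the large singular values of \(R\). We count these by cutting time into blocks, on each of which the influence of the past has rank one and is governed by~\eqref{eq:KG}. Implicit differentiation and a Tauberian theorem then give Theorem~\ref{thm:tail}. At \(\eta_c\) the term of \(F\) that is linear in \(u\) vanishes, and solving for \(u\) inverts the exponent.

\subsection{Overview}

Section~\ref{sec:deep} contains the proof of Theorem~\ref{thm:deep} and is independent of the rest. Theorem~\ref{thm:global} is proved in Section~\ref{sec:global}, Theorems~\ref{thm:tail} and~\ref{thm:edge} in Section~\ref{sec:tail}, and Theorem~\ref{thm:ck} in Section~\ref{sec:ck}.

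Constants \(c,C\) may depend on the fixed parameters of the model, but not on \(n\), \(t\), \(L\) or \(\ell\) unless a subscript says so. An event holds with high probability if its probability tends to one. We write \(\cnt(M,x)\) for the number of singular values of \(M\) larger than \(x\), and we often use Weyl's inequality
\begin{equation}\label{eq:weyl}
\cnt(M+M',x+x')\le\cnt(M,x)+\cnt(M',x'),\qquad x,x'\ge0.
\end{equation}

\section{Heavy tails in deep networks}\label{sec:deep}

\subsection{Preliminaries}

We first check that the weights stay bounded in mean square. Let \(\eta_0=1/(12\Lambda^4)\), and assume \(\eta\le\eta_0\) in this section.

\begin{lem}\label{lem:apriori}
Let \(x\sim\mathcal N(0,\Sigma)\) be independent of the training. For large \(n\) and all \(t\ge n/2\),
\[
\E\|W_t\|_F^2\le Cpn,\qquad\E|W_tx|^2\le Cp.
\]
\end{lem}

\begin{proof}
If \(g=J^\top(Jh-y)\) with \(J\) as in Assumption~\ref{hyp:net}, then
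\[
2\langle h,g\rangle\ge\Lambda^{-1}|h|^2-|y|^2,\qquad|g|^2\le2\Lambda^2(|h|^2+|y|^2).
\]
For deterministic \(W\), Wick's formula gives \(\E[|Wx|^2|x|^2]\le3\Lambda\,\E|Wx|^2\). Expanding the square in~\eqref{eq:sgd} and using \(6\Lambda^3\eta\le1/(2\Lambda)\), we get
\begin{equation}\label{eq:energy}
\E\|W_t\|_F^2\le\E\|W_{t-1}\|_F^2-\frac{\eta}{2\Lambda}\E|W_{t-1}x|^2+C\eta\,\E\big[|y_{t1}|^2(1+|x_{t1}|^2)\big].
\end{equation}
The last expectation is at most \(Cp\). Since \(\Sigma\succeq(\Lambda n)^{-1}I\), the first bound follows for all \(t\ge0\).

Split \(W=(U,V)\) and \(x=(x^S,x^B)\) into spike and bulk parts. The first bound gives \(\E|V_tx^B|^2\le Cp\). The matrix \(U_t\) obeys~\eqref{eq:sgd} with inputs \(x^S_{tj}\) and labels \(y_{tj}-J_{tj}V_{t-1}x^B_{tj}\). So~\eqref{eq:energy} holds for \(U_t\), again with a last term at most \(C\eta p\). As \(\E|Ux^S|^2\ge\Lambda^{-1}\|U\|_F^2\), we obtain \(\E\|U_t\|_F^2\le\Lambda pn\,e^{-ct}+Cp\), which proves the second bound.
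\end{proof}

Set \(D=e^{11\Lambda b}\) and \(A=(2\Lambda D/\eta)^{1/2}\), and fix an integer \(\ell\ge1\).

\begin{defn}[Burst]\label{def:burst}
An input \(x=(\xi,x')\in\R\times\R^n\) is \emph{steep} if \(A\le\xi\le2A\) and \(|x'|^2\le2\Lambda\). An interval of times \(\{s,\dots,s+\ell+1\}\) is a \emph{burst} if all its inputs are steep. Its \emph{final gradient} is \(g_{s+\ell+1,1}\). For \(\bom=(\omega_{ij})\in\Omega^{b(\ell+2)}\), let \(g^\bom\) be the final gradient obtained by running~\eqref{eq:sgd} from \(W_{s-1}\) with each \(J_{ij}\) replaced by \(J_s(\omega_{ij})\).
\end{defn}

By Markov's inequality for \(|x'|^2\), an input is steep with probability at least \(\frac12\Pp(A\le\xi\le2A)\ge e^{-A^2}\). The key estimate is the following.

\begin{lem}\label{lem:burst}
Let \(\mathcal G\) be generated by \(\mathcal F_0\), all the inputs, and all the noise vectors except \(\varepsilon_{s1}\). Let \(\mathcal A\subset\R^p\) be a \(\mathcal G\)-measurable affine subspace of dimension at most \(p/2\). On the event that \(\{s,\dots,s+\ell+1\}\) is a burst,
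\[
\Pp\Big(\min_\bom\dist(g^\bom,\mathcal A)\le2^{\ell+1}\sqrt p\ \Big|\ \mathcal G\Big)\le e^{-p}.
\]
\end{lem}

\subsection{Proof of the tail bounds}

We deduce the theorem from the two lemmas and then return to Lemma~\ref{lem:burst}. We use the standard fact that an \(N\times N'\) matrix of independent standard Gaussians with \(N'\le N/4\) has smallest singular value at least \(\sqrt N/3\) with high probability.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:deep}}]
By Lemma~\ref{lem:apriori} and \(|f(u)|\le|u|\), both empirical measures have bounded expected first moment. They are therefore tight, and every limit has almost surely a finite mean. This gives the upper bound in~\eqref{eq:deep}.

\emph{Isolating the gradients.} Let \(\mathcal I\) consist of the last \(\lfloor\min(n,p)/(4b)\rfloor\) times up to \(t\), and let \(t_0=t-|\mathcal I|\ge n/2\). Let \(\bX\) be the matrix whose columns are the inputs received during \(\mathcal I\). Since \(\Sigma\succeq(\Lambda n)^{-1}I\), the matrix \(\tilde\bX=\bX(\bX^\top\bX)^{-1}\) has norm at most \(3\sqrt\Lambda\) with high probability. Its columns \(\tilde x_{ij}\) are dual to the inputs, so~\eqref{eq:sgd} gives
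\begin{equation}\label{eq:dual}
W_t\tilde x_{ij}=W_{t_0}\tilde x_{ij}-\gamma g_{ij},\qquad i\in\mathcal I.
\end{equation}
Cut \(\mathcal I\) into disjoint intervals of \(\ell+2\) times, discarding the remainder. With high probability at least \(2k\) of them are bursts, where
\[
k=\big\lfloor c\,\ell^{-1}e^{-bA^2(\ell+2)}n\big\rfloor.
\]

\emph{Freezing the upper layers.} In a burst that starts at time \(s\), the preactivations satisfy
\[
W_{i-1}x_{ij}=W_{s-1}x_{ij}-\gamma\sum_{s\le i'<i}\sum_{j'}\langle x_{i'j'},x_{ij}\rangle g_{i'j'},
\]
and the inner products are bounded by \(5A^2\). Let \(\bom\) be the patterns that actually occur. Then \(\|J_{ij}-J_s(\omega_{ij})\|\le(\ell+1)\delta_n\). By induction on \(i\), the final gradient \(g\) satisfies
\[
|g-g^\bom|\le C_\ell\,\delta_n\sum_{i=s}^{s+\ell+1}\sum_{j=1}^b\big(|W_{s-1}x_{ij}|+|y_{ij}|\big).
\]
The right-hand side is defined for every interval, and by Lemma~\ref{lem:apriori} its second moment is at most \(C_\ell\delta_n^2p\). The expected number of bursts with \(|g-g^\bom|>\sqrt p\) is thus \(o(n)\). With high probability at least \(k\) bursts have \(|g-g^\bom|\le\sqrt p\). We call these good.

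\emph{A determinant bound.} List all the bursts in chronological order, and let \(h_1,h_2,\dots\) be the vectors~\eqref{eq:dual} that correspond to their final gradients. There are at most \(p/4\) of them. Suppose that the \(i\)th burst starts at time \(s\), and write \(h_i=W_{t_0}\tilde x-\gamma g\). By~\eqref{eq:dual}, the vectors \(W_{t_0}\tilde x\) and \(h_1,\dots,h_{i-1}\) are determined by \(\mathcal F_{s-1}\) and the inputs. We may therefore apply Lemma~\ref{lem:burst} with
\[
\mathcal A=\gamma^{-1}W_{t_0}\tilde x+\operatorname{span}(h_1,\dots,h_{i-1}).
\]
After a union bound over the intervals, we find that with high probability every good burst satisfies
\[
\dist\big(h_i,\operatorname{span}(h_1,\dots,h_{i-1})\big)\ge\gamma2^\ell\sqrt p.
\]
The Gram determinant of \(k\) good vectors is then at least \((\gamma^24^\ell p)^k\). These vectors are the images under \(W_t\) of \(k\) columns of \(\tilde\bX\). Hence the largest eigenvalues \(\lambda_1\ge\lambda_2\ge\cdots\) of \(M_t\) satisfy
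\[
\lambda_1\cdots\lambda_k\ge(e\,x_\ell)^k,\qquad x_\ell=\frac{\gamma^24^\ell}{9e\Lambda}.
\]
It follows that \(\sum_i\log^+(\lambda_i/x_\ell)\ge k\) with high probability. The first moment bound makes the logarithm uniformly integrable. So any limit \(\mu\) satisfies, almost surely and for all \(\ell\),
\[
c\,\ell^{-1}e^{-bA^2(\ell+2)}\le\int\log^+(\lambda/x_\ell)\,\mathrm d\mu(\lambda)\le\Big(\bar\mu(x_\ell)\int\frac{\lambda}{x_\ell}\,\mathrm d\mu(\lambda)\Big)^{1/2}.
\]
The second inequality uses \(\log u\le\sqrt u\) and the Cauchy--Schwarz inequality. Since \(\log4>1\) and \(\bar\mu\) is monotone, \(\bar\mu(x)\ge x^{-2bA^2}\) for all large \(x\). Note that \(2bA^2=4b\Lambda D/\eta\).

\emph{The conjugate kernel.} Let \(Y^\pm=p^{-1/2}f(\pm W_tX)\). Since \(f(u)-f(-u)=(1+\alpha)u\), inequality~\eqref{eq:weyl} gives
\[
\cnt(p^{-1/2}W_tX,2x)\le\cnt(Y^+,x)+\cnt(Y^-,x).
\]
Given \(W_t\), the two terms on the right have the same law. Each changes by at most one when a column of \(X\) is replaced, so each has conditional variance at most \(m\) by the Efron--Stein inequality. Their difference is therefore \(o(n)\) in probability.

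Let the columns of \(O\) be the first \(n'=\lfloor\min(m,n)/4\rfloor\) right singular vectors of \(W_t\). The columns of \(O^\top X\) are conditionally independent Gaussian vectors with covariance at least \((\Lambda n)^{-1}I\). With high probability the smallest singular value of \(O^\top X\) is thus at least some \(c>0\), and then
\[
\cnt(W_tX,cx)\ge\min\{\cnt(W_t,x),n'\}\qquad\text{for all }x>0.
\]
Pass to a further subsequence along which the two empirical measures converge jointly, to \((\mu,\mu^f)\) say. The last two displays give \(\overline{\mu^f}(x)\ge c\min\{\bar\mu(Cx),c\}\) for all \(x>0\), almost surely. The theorem follows with \(C_0=5b\Lambda D\).
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:burst}}]
Fix \(\bom\) and condition on \(\mathcal G\), which determines \(W_{s-1}\) and \(J_s\). Then \(g^\bom\) is an affine function of \(\varepsilon_{s1}\). Its linear part is \(\mathcal TJ^\top\), where \(J=J_s(\omega_{s1})\) and the \(p\times p\) matrix \(\mathcal T\) acts as follows. Given \(v\in\R^p\), start from \(\Delta=\gamma vx_{s1}^\top\). For \(i=s+1,\dots,s+\ell\), replace \(\Delta\) by
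\[
\Delta_+=\Delta-\gamma\sum_{j=1}^bH_{ij}\Delta\,x_{ij}x_{ij}^\top,\qquad H_{ij}=J_s(\omega_{ij})^\top J_s(\omega_{ij}).
\]
Finally, \(\mathcal Tv=H_{s+\ell+1,1}\Delta\,x_{s+\ell+1,1}\).

Write \(\Delta=(u,V)\), where \(u\) is the \(0\)th column. Initially \(|u|\ge\gamma A|v|\) and \(\|V\|_F\le|u|\). Suppose that \(\|V\|_F\le|u|\) before some step. The symmetric matrix \(\gamma\sum_j\xi_{ij}^2H_{ij}\) is at least \(\eta A^2\Lambda^{-1}I=2DI\). Therefore
\[
|u_+|\ge\big(2D-1-2\eta A\Lambda\sqrt{2\Lambda}\big)|u|,\qquad\|V_+\|_F\le\big(1+3\eta A\Lambda\sqrt{2\Lambda}\big)|u|.
\]
Since \(3\eta A\Lambda\sqrt{2\Lambda}\le6\Lambda^2\sqrt D\le D/2\), we get \(\|V_+\|_F\le D|u|\le|u_+|\). After \(\ell\) steps,
\[
|\mathcal Tv|\ge\Lambda^{-1}\big(A-\sqrt{2\Lambda}\big)D^\ell\gamma A|v|\ge b^{-1}D^{\ell+1}|v|.
\]
Thus \(g^\bom\) is Gaussian with covariance \(\mathcal TJ^\top J\mathcal T^\top\succeq D^{2\ell}I\).

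The projection of \(D^{-\ell}g^\bom\) on the orthogonal complement of the direction of \(\mathcal A\), which has dimension \(d\ge p/2\), has density at most \((2\pi)^{-d/2}\). A ball of radius \(\delta\sqrt p\) in that space has volume at most \((2\pi e\delta^2p/d)^{d/2}\). For \(\delta\le1/3\), the event \(\dist(g^\bom,\mathcal A)\le\delta D^\ell\sqrt p\) therefore has probability at most \((3\delta)^{p/2}\). Take \(\delta=2^{\ell+1}D^{-\ell}\) and sum over \(\bom\). The result is at most
\[
e^{\Lambda pb(\ell+2)}\big(6\cdot2^\ell D^{-\ell}\big)^{p/2}\le\big(12\,e^{6\Lambda b}/D\big)^{\ell p/2}\le e^{-p}.\qedhere
\]
\end{proof}

\section{Convergence of the empirical spectral measure}\label{sec:global}

From now on we work under Assumption~\ref{hyp:lin}.

\subsection{Preliminaries on the response matrix}

In this subsection we only assume \(\eta<2b/(b+2)\). Put \(H=R^\top R\) and \(\Phi=I-\theta R\), and let \(\tau=(bL)^{-1}\E\tr\). For \(u\in[0,1)\) and \(v\ge0\), define
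\[
\Psi_L(u,v)=\tau\log\big[(1-u)I+u\,\Phi^\top\Phi+\gamma\theta vH\big].
\]
Since \(s\mapsto\log(1+s^2)\) is \(1\)-Lipschitz, Mirsky's inequality for singular values gives
\begin{equation}\label{eq:lip}
\big|\log\det(I+M^\top M)-\log\det(I+M'^\top M')\big|\le\|M-M'\|_*,
\end{equation}
where \(\|\cdot\|_*\) is the trace norm.

\begin{lem}\label{lem:Psi}
As \(L\to\infty\), \(\Psi_L\) converges to a function \(\Psi\) that is continuous in \((u,v,\eta)\). The mean spectral measures of \(H\) and of \(\Phi^\top\Phi-I\) converge weakly to probability measures \(\nu\) and \(\nu'\). For \(w>0\), the function \(u\mapsto F(u,w)=\Psi(u,(1-u)w)\) has at most one zero in \([0,1)\). It is positive before this zero and negative after it.
\end{lem}

\begin{proof}
The matrix \(R_{L+L'}\) has diagonal blocks distributed as \(R_L\) and \(R_{L'}\). By~\eqref{eq:R}, its upper right block is \(-\gamma\zeta^-(\zeta^+)^\top\), where
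\begin{equation}\label{eq:zeta}
\zeta^-=(a_{s+1}\cdots a_L\,\xi_s)_{1\le s\le L},\qquad\zeta^+=(a_{L+1}\cdots a_{t-1}\,\xi_t)_{L<t\le L+L'}.
\end{equation}
We have \(\E|\zeta^\pm|^2\le b/(1-\E a_1^2)\). Apply~\eqref{eq:lip} to the matrix obtained by stacking \(\sqrt u\,\Phi\) and \(\sqrt{\gamma\theta v}\,R\) and dividing by \(\sqrt{1-u}\). This shows that \(L\Psi_L\) is additive in \(L\) up to an error that is bounded, locally uniformly in \((u,v,\eta)\). Hence the continuous functions \(\Psi_L\) converge locally uniformly.

Similarly, \(\E\,\cnt(R_L,x)\) and \(\E\,\cnt(I-\theta R_L,x)\) are additive in \(L\) up to an error of at most one. The distribution functions of the two mean spectral measures therefore converge uniformly.

The matrix in~\eqref{eq:F} is positive definite and affine in \(u\), so \(F(\cdot,w)\) is concave. Since \(\det H=1\), Minkowski's determinant inequality gives \(F(0,w)\ge\log(1+\gamma\theta w)>0\). The last claims follow.
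\end{proof}

\subsection{The stationary covariance}

Assume \(\eta<\eta_c\). Let \(X_t\) and \(\mathcal E_t\) be the matrices whose \(b\) columns are the inputs and the noise vectors at time \(t\), and let \(A_t=I-\gamma X_tX_t^\top\). Then~\eqref{eq:sgd} becomes
\begin{equation}\label{eq:linear}
W_t-W_*=(W_{t-1}-W_*)A_t+\gamma\mathcal E_tX_t^\top.
\end{equation}
Extend the data to all \(t\in\mathbb Z\) and define
\[
\widetilde W_t=W_*+\gamma\sum_{s\le t}\mathcal E_sX_s^\top A_{s+1}\cdots A_t,\qquad Q_t=\gamma^2\sum_{s\le t}A_t\cdots A_{s+1}X_sX_s^\top A_{s+1}\cdots A_t.
\]
Let \(B_t\) be the \(n\times n\) bulk block of \(Q_t\).

\begin{lem}\label{lem:stable}
For large \(n\) and every deterministic matrix \(M\) with \(n+1\) columns,
\begin{equation}\label{eq:contract}
\E\|MA_1\cdots A_t\|_F^2\le Ce^{-ct/n}\|M\|_F^2.
\end{equation}
The series \(\widetilde W_t\) and \(Q_t\) converge in \(L^2\) and \(L^1\) respectively. Moreover \(\E(Q_0)_{00}\le C\) and \(n^{-1}\E\tr B_0\to q\).
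\end{lem}

\begin{proof}
For deterministic symmetric \(S\), Wick's formula gives
\[
\E[A_tSA_t]=S-\eta(\Sigma S+S\Sigma)+\eta(\eta+\gamma)\Sigma S\Sigma+\eta\gamma\tr(\Sigma S)\Sigma.
\]
Under this map, the quantities \(\mathsf p=S_{00}\) and \(\mathsf q=n^{-1}\sum_{i\ge1}S_{ii}\) change by
\begin{equation}\label{eq:second}
\Delta\mathsf p=\eta\big[-(2-\eta-2\gamma)\mathsf p+\theta\mathsf q\big],\qquad n\Delta\mathsf q=\eta\beta\big[-(2-\theta+O(n^{-1}))\mathsf q+\gamma\mathsf p\big].
\end{equation}
Because \(\theta r<2\), there is a number \(\lambda_0\) with \(\theta/(2-\eta-2\gamma)<\lambda_0<(2-\theta)/\gamma\). For \(S\succeq0\) and large \(n\) we then have \(\Delta(\lambda_0\mathsf p+n\mathsf q)\le-c(\mathsf p+\mathsf q)\). As \(\lambda_0\mathsf p+n\mathsf q\) is comparable to \(\tr S\), this proves~\eqref{eq:contract}. The convergence of the series follows, together with \(\E\tr Q_0\le Cn\).

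The sequence \(Q_t\) is stationary and satisfies
\begin{equation}\label{eq:Q}
Q_t=A_tQ_{t-1}A_t+\gamma^2X_tX_t^\top.
\end{equation}
The last term has mean \(\eta\gamma\Sigma\). For \(S=\E Q_0\), equations~\eqref{eq:second} thus give
\[
(2-\eta-2\gamma)\mathsf p=\gamma(1+\beta\mathsf q),\qquad(2-\theta+O(n^{-1}))\mathsf q=\gamma(1+\mathsf p).
\]
Solving these, we find that \(\mathsf q\to\gamma r/(2-\theta r)\) and that \(\mathsf p\) is bounded.
\end{proof}

Both \(W_t\) and \(\widetilde W_t\) solve~\eqref{eq:linear}, so \(W_t-\widetilde W_t=(W_0-\widetilde W_0)A_1\cdots A_t\). Given the inputs, the rows of \(\widetilde W_t\) are independent centered Gaussian vectors with covariance \(\sigma_*^2I+Q_t\). Hence, when \(t/n\to\infty\),
\begin{equation}\label{eq:reduce}
\E\|W_t-\widetilde W_t\|_F^2=o(pn),\qquad\widetilde W_t\overset{d}{=}G(\sigma_*^2I+Q_0)^{1/2},
\end{equation}
where \(G\) has i.i.d.\ standard Gaussian entries and is independent of \(Q_0\).

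\subsection{Proof of the global law}

The main step is the following consequence of stationarity.

\begin{prop}\label{prop:stat}
Fix \(w>0\) and let \(u_n=T_{\hat\mu_{B_0}}(w)\). If \(u_n\) converges in probability along a subsequence to a constant \(u<1\), then \(F(u,w)=0\).
\end{prop}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:global}}]
We first show that \(u_n\) concentrates. Define \(u_n'\) in the same way, keeping in \(Q_0\) only the terms with \(s>-n^{3/2}\). By~\eqref{eq:contract}, the omitted part has expected trace \(o(1)\), so \(\E|u_n-u_n'|\to0\). One step of~\eqref{eq:Q} is a perturbation of rank at most \(2b\). Replacing one batch therefore changes the truncated \(Q_0\) by a matrix of rank at most \(4b\), and changes \(u_n'\) by at most \(4b/n\). The Efron--Stein inequality gives \(\var u_n'=O(n^{-1/2})\). Thus \(u_n-\E u_n\to0\) in probability.

By Jensen's inequality and Lemma~\ref{lem:stable}, \(\limsup\E u_n\le wq/(1+wq)<1\). Proposition~\ref{prop:stat} and Lemma~\ref{lem:Psi} now show that \(F(\cdot,w)\) has exactly one zero in \([0,1)\), and that \(u_n\) converges to it in probability. The measures \(\hat\mu_{B_0}\) have bounded expected first moment, so they are tight. They converge weakly in probability to the measure \(\rho\) of the statement. By interlacing, so do the measures \(\hat\mu_{Q_0}\).

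We recall the Marchenko--Pastur theorem in the form of~\cite{Sil}. Let \(S\succeq0\) have size \(d\), with \(\hat\mu_S\to\varrho\). Let \(G\) be an independent \(p\times d\) matrix of i.i.d.\ centered entries with a fixed law of variance one, and let \(d/p\to c\). Then the spectral measure of \(p^{-1}S^{1/2}G^\top GS^{1/2}\) converges to \(\varrho'=\MP_c\boxtimes\varrho\), and
\begin{equation}\label{eq:MP}
T_{\varrho'}(w)=T_\varrho\big(w(1-c\,T_{\varrho'}(w))\big).
\end{equation}
No bound on \(\|S\|\) is needed. Together with~\eqref{eq:reduce} and the Hoffman--Wielandt inequality for singular values, this finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:stat}}]
Fix \(L\), and let \(N=bL\) and \(\bX=(X_1,\dots,X_L)\). The last \(n\) rows of \(\bX\) form a matrix \(\sqrt\beta Z\), where \(Z\) has i.i.d.\ \(\mathcal N(0,1/n)\) entries. It is independent of \(Q_0\) and of \(\xi_1,\dots,\xi_L\).

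\emph{The recursion over \(L\) steps.} Let \(\Gamma\) be the block matrix with \(\Gamma_{st}=X_s^\top X_t\) for \(s<t\) and zero otherwise, and let \(R^{(n)}=(I+\gamma\Gamma)^{-1}\). Put \(Y_s=X_s^\top A_{s+1}\cdots A_L\). Telescoping gives
\[
A_{s+1}\cdots A_L=I-\gamma\sum_{s<t\le L}X_tY_t.
\]
Multiplying by \(X_s^\top\), we see that the \(Y_s\) are the block rows of \(R^{(n)}\bX^\top\). Therefore \(Q_L=E_L^\top E_L\), where
\[
E_L=\begin{pmatrix}Q_0^{1/2}A_1\cdots A_L\\ \gamma R^{(n)}\bX^\top\end{pmatrix},\qquad A_1\cdots A_L=I-\gamma\bX R^{(n)}\bX^\top.
\]
As \(n\to\infty\), \(Z^\top Z\to I_N\) in probability, so \(\Gamma_{st}-\xi_s\xi_t^\top\to0\) for \(s<t\). Using \(\gamma|\xi_i|^2=1-a_i\), one checks from~\eqref{eq:R} that
\[
\sum_{s\le i<t}R_{si}\xi_i=a_{s+1}\cdots a_{t-1}\,\xi_s.
\]
This says that \(R\) is the inverse of the limit of \(I+\gamma\Gamma\). Hence \(R^{(n)}-R\to0\) in probability.

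\emph{Removing the initial value of the spike.} Write \(Q_0^{1/2}=(U,V)\), where \(U\) is the \(0\)th column, so that \(B_0=V^\top V\). If \(U\) is replaced by zero, the last \(n\) columns of \(E_L\) become
\[
V'=\begin{pmatrix}V(I-\theta ZR^{(n)}Z^\top)\\ \sqrt{\gamma\theta}\,R^{(n)}Z^\top\end{pmatrix}.
\]
This replacement is a perturbation of rank one and norm at most \(|U|\,|e_0^\top A_1\cdots A_L|\). By Lemma~\ref{lem:stable}, the expectation of that norm is bounded uniformly in \(n\) and \(L\). Define
\[
\Delta_n=\log\det(I+wV'^\top V')-\log\det(I+wB_0).
\]
Since \(B_L\) and \(B_0\) have the same law and integrable trace, \eqref{eq:lip} gives
\begin{equation}\label{eq:drift}
|\E\Delta_n|\le C\sqrt w,\qquad\text{with \(C\) independent of \(L\).}
\end{equation}
Moreover, \(V'\) differs from \(V\), padded with zero rows, by a matrix of rank at most \(N\). So~\eqref{eq:lip} also gives
\[
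|\Delta_n|\le C_L\sqrt w\,(1+\|VZ\|_F)\|R^{(n)}\|\|Z\|.
\]
Here \(\|R^{(n)}\|\|Z\|\) is independent of \(V\) and has bounded moments of every order, while \(\E[\|VZ\|_F^4\mid V]\le3(N\tr B_0/n)^2\). By the conditional Cauchy--Schwarz inequality, \(\Delta_n\) is bounded in \(L^2\) for fixed \(L\).

\emph{The limit of \(\Delta_n\).} Write \(Z=OS\), where \(S=(Z^\top Z)^{1/2}\) and \(O^\top O=I_N\). Decompose \(\R^n\) into the range of \(O\) and its orthogonal complement. In this decomposition,
\[
I-\theta ZR^{(n)}Z^\top=\diag(\Phi_n,I),\qquad\Phi_n=I-\theta SR^{(n)}S.
\]
The matrices \(I+wB_0\) and \(I+wV'^\top V'\) thus have the same lower right block. If \(I+\Theta\) is the Schur complement of that block in the first matrix, then its Schur complement in the second is
\[
I+\Phi_n^\top\Theta\Phi_n+\gamma\theta w\,S(R^{(n)})^\top R^{(n)}S.
\]
Now \((I+\Theta)^{-1}=O^\top(I+wB_0)^{-1}O\). The resolvent \((I+wB_0)^{-1}\) has norm at most one, has normalized trace \(1-u_n\), and is independent of \(Z\). By Chebyshev's inequality, \((I+\Theta)^{-1}\to(1-u)I_N\) in probability along the subsequence. Therefore
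\[
\Delta_n-\log\det\big[(1-u)(I+\gamma\theta wH)+u\,\Phi^\top\Phi\big]\to0
\]
in probability, and in \(L^1\) by the \(L^2\) bound. From~\eqref{eq:drift} we obtain \(bL\,|\Psi_L(u,(1-u)w)|\le C\sqrt w\). It remains to let \(L\to\infty\).
\end{proof}

\section{Tail of the limiting measure}\label{sec:tail}

\subsection{The singularity at the origin}

The two lemmas below hold for all \(\eta<2b/(b+2)\), and in particular at \(\eta_c\). They are proved in Subsection~\ref{sec:lemmas}.

\begin{lem}\label{lem:nu}
The mean spectral measure \(\nu_L\) of \(H\) satisfies \(\bar\nu_L(x)\le Cx^{-\kappa}\) and has mean at most \(r\). Its limit \(\nu\) has mean \(r\), and
\[
\bar\nu(x)\sim K_\nu x^{-\kappa},\qquad K_\nu=\frac{\kappa\,\mathfrak m\,K_0^2}{b\gamma^{2\kappa}}.
\]
\end{lem}

Set \(k=\lfloor\kappa\rfloor+1\ge2\) and \(g=\theta(2-\theta r)\). With \(\Gamma\) now denoting Euler's function, set
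\[
c_\kappa=(-1)^{k-1}\Gamma(\kappa+1)\Gamma(k-\kappa).
\]

\begin{lem}\label{lem:deriv}
For \(u,v>0\), let \(z=\theta^2u+\gamma\theta v\). The function \(\Psi\) is smooth where \(z\) is small, and as \(z\to0\):
\begin{enumerate}
\item[(a)] \(\partial_u\Psi\to-g\) and \(\partial_v\Psi\to\gamma\theta r\);
\item[(b)] the derivatives of orders \(1,\dots,k-1\) are \(O(\log(1/z))\);
\item[(c)] \(\partial_u^i\partial_v^{k-i}\Psi\sim c_\kappa K_\nu\,\theta^{2i}(\gamma\theta)^{k-i}z^{\kappa-k}\) for \(0\le i\le k\).
\end{enumerate}
\end{lem}

We also need Karamata's theorem for Stieltjes transforms~\cite[Theorem~1.7.4]{BGT}. Let \(\mathsf U\) be the distribution function of a measure on \([0,\infty)\), and let \(0<\sigma<d\). Then \(\int(s+x)^{-d}\,\mathrm d\mathsf U(x)\) is asymptotic to a positive multiple of \(s^{-\sigma}\) as \(s\to\infty\) if and only if \(\mathsf U(x)\) is asymptotic to a positive multiple of \(x^{d-\sigma}\). The two constants are related as they are when \(\mathsf U\) is an exact power.

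For a probability measure \(\varrho\) on \([0,\infty)\) and \(j\ge1\),
\[
T_\varrho^{(j)}(w)=(-1)^{j-1}j!\int\frac{x^j}{(1+wx)^{j+1}}\,\mathrm d\varrho(x).
\]
Take \(\mathsf U(x)=\int_0^xs^k\,\mathrm d\varrho(s)\), \(d=k+1\) and \(\sigma=\kappa+1\). Since \(0<\kappa<k\), integration by parts shows that \(\mathsf U(x)\sim K'\kappa x^{k-\kappa}/(k-\kappa)\) is equivalent to \(\bar\varrho(x)\sim K'x^{-\kappa}\). Evaluating a beta integral, we obtain for every \(K'>0\),
\begin{equation}\label{eq:tauber}
\bar\varrho(x)\sim K'x^{-\kappa}\quad(x\to\infty)\qquad\Longleftrightarrow\qquad T_\varrho^{(k)}(w)\sim\kappa c_\kappa K'w^{\kappa-k}\quad(w\downarrow0).
\end{equation}
When these hold, the lower derivatives of \(T_\varrho\) are \(O(\log(1/w))\). Integer values of \(\kappa\) are included.

\subsection{Proof of the power laws}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:tail}}]
Let \(u(w)=T_\rho(w)\) and \(v(w)=w(1-u(w))\). These functions are smooth and positive, tend to zero as \(w\downarrow0\), and satisfy \(\Psi(u,v)=0\). Differentiating once gives
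\[
(\partial_u\Psi-w\,\partial_v\Psi)\,u'+(1-u)\,\partial_v\Psi=0.
\]
Here \(g>0\), so Lemma~\ref{lem:deriv}(a) shows that \(u'\to\gamma\theta r/g=q\). Hence \(\rho\) has mean \(q\). It also follows that \(v'\to1\) and \(z\sim\lambda w\), where
\[
\lambda=\theta^2q+\gamma\theta=\frac{2\beta\gamma^2}{2-\theta r}.
\]
For \(j\ge2\) we have \(v^{(j)}=-wu^{(j)}-ju^{(j-1)}\). Differentiating \(j\) times therefore gives
\begin{equation}\label{eq:implicit}
(\partial_u\Psi-w\,\partial_v\Psi)\,u^{(j)}+\sum_{i=0}^j\binom ji(u')^i(v')^{j-i}\,\partial_u^i\partial_v^{j-i}\Psi=\mathcal P_j,
\end{equation}
where \(\mathcal P_j\) is a polynomial in \(w\), \(u\), and the derivatives of \(u\) and \(\Psi\) of orders \(1,\dots,j-1\). By Lemma~\ref{lem:deriv}(b) and induction, \(u^{(j)}\) is bounded by a power of \(\log(1/w)\) for \(j<k\), and so is \(\mathcal P_k\). For \(j=k\), Lemma~\ref{lem:deriv}(c) then yields
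\[
g\,u^{(k)}(w)\sim c_\kappa K_\nu\,\lambda^k(\lambda w)^{\kappa-k}.
\]
By~\eqref{eq:tauber}, \(\bar\rho(x)\sim Kx^{-\kappa}\) with \(K=K_\nu\lambda^\kappa/(\kappa g)\). This is the constant of the statement.

A translation does not change the tail constant. To pass to \(\mu\), it is enough to show that
\begin{equation}\label{eq:MPtail}
\bar\varrho(x)\sim K'x^{-\kappa}\qquad\Longrightarrow\qquad\overline{\MP_c\boxtimes\varrho}\,(x)\sim K'x^{-\kappa}.
\end{equation}
Let now \(u=T_{\MP_c\boxtimes\varrho}\) and \(v=w(1-cu)\). By~\eqref{eq:MP}, \(T_\varrho(v)-u=0\). Repeat the computation above with this function of \((u,v)\) in place of \(\Psi\). The coefficient of \(u^{(j)}\) in~\eqref{eq:implicit} becomes \(-1-cwT_\varrho'(v)\), which tends to \(-1\), and again \(v'\to1\). We obtain \(u^{(k)}(w)\sim T_\varrho^{(k)}(v)\sim\kappa c_\kappa K'w^{\kappa-k}\), and~\eqref{eq:MPtail} follows from~\eqref{eq:tauber}.
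\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:edge}}]
First take \(\eta=\eta_c\), and let \(\kappa_*=\min(\kappa_c,2)\). The singular values of \(\Phi\) and of \(\theta R\) differ by at most one. By Lemma~\ref{lem:nu}, the mean spectral measures of \(\Phi^\top\Phi-I\) are thus uniformly integrable, and \(\overline{\nu'}(x)\sim\theta^{2\kappa_c}K_\nu x^{-\kappa_c}\). The measure \(\nu'\) is supported in \([-1,\infty)\). Since \(\tau(R)=1\), its mean is \(\theta^2r-2\theta=0\). Therefore
\[
\Psi(u,0)=-\int\big(ux-\log(1+ux)\big)\,\mathrm d\nu'(x)\sim-c_*u^{\kappa_*}\qquad(u\downarrow0)
\]
with \(c_*>0\). If \(\kappa_c>2\), this follows by dominated convergence, with \(2c_*=\int x^2\,\mathrm d\nu'\). If \(\kappa_c<2\), negative \(x\) contribute \(O(u^2)\), and positive \(x\) contribute \(\int_0^\infty\frac{s}{1+s}\overline{\nu'}(s/u)\,\mathrm ds\), to which dominated convergence applies after division by \(u^{\kappa_c}\). By Lemma~\ref{lem:deriv}(a) and the continuity of \(\Psi\),
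\[
\Psi(u,v)=-(c_*+o(1))\,u^{\kappa_*}+(\gamma\theta r+o(1))\,v\qquad\text{as }(u,v)\to0.
\]
For small \(w\), the function \(F(\cdot,w)\) thus has a zero \(u_c(w)\sim(\gamma\theta rw/c_*)^{1/\kappa_*}\).

By Lemma~\ref{lem:Psi}, \(F(\cdot,w)\) changes sign at this zero and is continuous in \(\eta\). Hence \(T_\rho(w)\to u_c(w)\) as \(\eta\uparrow\eta_c\), for all small \(w\). Since \(\bar\rho(1/w)\le2T_\rho(w)\), the measures \(\rho\) are tight. They converge to a probability measure \(\rho_c\) with \(T_{\rho_c}=u_c\) near zero. Free multiplicative convolution is weakly continuous~\cite{BV}, so \(\mu\to\mu_c=\MP_\psi\boxtimes(\sigma_*^2+\rho_c)\).

Translation by \(\sigma_*^2\) changes \(T_{\rho_c}(w)\) by \(O(w)\), so~\eqref{eq:MP} gives \(T_{\mu_c}(w)\sim u_c(w)\). Finally,
\[
T_{\mu_c}(w)=\int_0^\infty\frac{w}{(1+wx)^2}\,\bar\mu_c(x)\,\mathrm dx.
\]
Karamata's theorem with \(d=2\) shows that \(\int_0^x\bar\mu_c\) is asymptotic to a positive multiple of \(x^{1-1/\kappa_*}\). As \(\bar\mu_c\) is monotone, this relation may be differentiated~\cite[Theorem~1.7.2]{BGT}.
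\end{proof}

\subsection{Proof of the estimates on the response matrix}\label{sec:lemmas}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:nu}}]
Let \(P_0=0\) and \(P_t=a_t^2P_{t-1}+\gamma^2|\xi_t|^2\). Reversing time gives
\begin{equation}\label{eq:reverse}
P_t=\gamma^2\sum_{s=1}^t(a_{s+1}\cdots a_t)^2|\xi_s|^2\overset d=\gamma^2\sum_{s=1}^t(a_1\cdots a_{s-1})^2|\xi_s|^2.
\end{equation}
The last sum increases with \(t\) to a copy of \(P_\infty\), whose mean is \(\gamma^2b/(1-\E a_1^2)=r-1\). By~\eqref{eq:KG}, \(\Pp(1+P_t>x)\le Cx^{-\kappa}\) for all \(t\) and \(x>0\). From~\eqref{eq:R},
\[
H_{tt}=I_b+P_{t-1}\xi_t\xi_t^\top,\qquad H_{t,t+j}=(a_tP_{t-1}-\gamma)\,a_{t+1}\cdots a_{t+j-1}\,\xi_t\xi_{t+j}^\top\quad(j\ge1).
\]
The variable \(P_{t-1}\) is independent of \((\xi_s)_{s\ge t}\). Also \(\vartheta\coloneqq\E|a_1|^\kappa<1\), by~\eqref{eq:kappa} and the strict Jensen inequality. Conditioning on \((\xi_s)_{s\ge t}\), we get
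\begin{equation}\label{eq:entry}
\Pp(\|H_{t,t+j}\|>x)\le C\vartheta^jx^{-\kappa},\qquad j\ge0,\ x>0.
\end{equation}

Cut \(\{1,\dots,L\}\) into consecutive intervals of length \(\ell\), where \(\ell\) divides \(L\). Let \(H^{[\ell]}\) be the corresponding block diagonal part of \(H\). Then \(H-H^{[\ell]}=\sum_{j\ge1}(D_j+D_j^\top)\), where \(D_j\) keeps the blocks \(H_{t,t+j}\) for which \(t\) and \(t+j\) lie in different intervals. There are at most \(Lj/\ell\) such blocks. They have rank at most one and occupy distinct block rows and columns, so \(\E\,\cnt(D_j,x)\le CL\ell^{-1}j\vartheta^jx^{-\kappa}\). Apply~\eqref{eq:weyl} with the level \(x/(4j^2)\) for \(D_j\) and for \(D_j^\top\). This gives
\begin{equation}\label{eq:cut}
\E\,\cnt(H-H^{[\ell]},x)\le CL\ell^{-1}x^{-\kappa}.
\end{equation}
For \(\ell=1\), together with~\eqref{eq:entry} for \(j=0\), it proves that \(\bar\nu_L(x)\le Cx^{-\kappa}\). The mean of \(\nu_L\) is \(1+L^{-1}\sum_{t\le L}\E P_{t-1}\), which increases to \(r\). Since \(\kappa>1\), uniform integrability shows that \(\nu\) has mean \(r\).

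By~\eqref{eq:zeta}, the block of \(H\) on the interval \(\{t+1,\dots,t+\ell\}\) equals \(H'+P_t\,\zeta^+(\zeta^+)^\top\). Here \(H'\) is a copy of \(R_\ell^\top R_\ell\), the pair \((H',\zeta^+)\) is independent of \(P_t\), and \(\gamma^2|\zeta^+|^2\) has the law of \(P_\ell\) by~\eqref{eq:reverse}. As \(L\to\infty\), the mean spectral measure of \(H^{[\ell]}\) therefore converges to that of \(H'+P_\infty\zeta^+(\zeta^+)^\top\), which we call \(\nu^{[\ell]}\).

The largest eigenvalue of the last matrix is within \(\|H'\|\) of \(P_\infty|\zeta^+|^2\), and the others are at most \(\|H'\|\). Both \(\|H'\|\) and \(|\zeta^+|\) have all moments. Conditioning on \(\zeta^+\) and using~\eqref{eq:KG} with dominated convergence (Breiman's lemma), we obtain
\[
\overline{\nu^{[\ell]}}(x)\sim K_\ell\,x^{-\kappa},\qquad K_\ell=\frac{K_0\,\E P_\ell^\kappa}{b\ell\,\gamma^{2\kappa}}.
\]
By~\eqref{eq:weyl} and~\eqref{eq:cut}, for every \(\delta\in(0,1)\),
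\[
\frac{K_\ell}{(1+\delta)^\kappa}-\frac{C}{\ell\delta^\kappa}\le\liminf_{x\to\infty}x^\kappa\bar\nu(x)\le\limsup_{x\to\infty}x^\kappa\bar\nu(x)\le\frac{K_\ell}{(1-\delta)^\kappa}+\frac{C}{\ell\delta^\kappa}.
\]
Finally, \eqref{eq:kappa} implies
\[
\E P_\ell^\kappa-\E P_{\ell-1}^\kappa=\E\big[(a_\ell^2P_{\ell-1}+\gamma^2|\xi_\ell|^2)^\kappa-(a_\ell^2P_{\ell-1})^\kappa\big].
\]
The integrand is increasing in \(P_{\ell-1}\) because \(\kappa>1\). By monotone convergence and~\eqref{eq:KG}, the right-hand side tends to \(\kappa\mathfrak mK_0\). Hence \(K_\ell\to K_\nu\). We conclude by letting \(\ell\to\infty\) and then \(\delta\to0\).
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:deriv}}]
We have \(\Psi_L=\tau\log S\), where
\[
S=S_0-\theta u(R+R^\top),\qquad S_0=I+zH.
\]
Put \(\hat H=S_0^{-1/2}HS_0^{-1/2}\) and \(\hat R=S_0^{-1/2}RS_0^{-1/2}\). Then \(\hat R^\top\hat R\preceq\hat H\preceq z^{-1}I\). Since \(u\le z/\theta^2\), it follows that
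\[
S=S_0^{1/2}(I+\Delta)S_0^{1/2},\qquad\|\Delta\|\le2\sqrt z/\theta.
\]
A derivative of \(\Psi_L\) of order \(j\ge1\) is \((-1)^{j-1}\) times a sum of \((j-1)!\) terms of the form
\begin{equation}\label{eq:terms}
\tau\big[(I+\Delta)^{-1}G_1\cdots(I+\Delta)^{-1}G_j\big].
\end{equation}
Each derivative in \(u\) contributes a factor \(G_i=\theta^2\hat H-\theta(\hat R+\hat R^\top)\), and each derivative in \(v\) contributes a factor \(G_i=\gamma\theta\hat H\). For small \(z>0\) these terms are locally bounded, uniformly in \(L\). By the Arzel\`a--Ascoli theorem, \(\Psi\) is smooth there and its derivatives are the limits of those of \(\Psi_L\).

Let \(\|M\|_j=(\tau|M|^j)^{1/j}\). Then \(\|\hat R\|_j\le\|\hat R\|_{2j}\le\|\hat H\|_j^{1/2}\), and as \(L\to\infty\),
\[
\|\hat H\|_j\to h_j\coloneqq\Big(\int\Big(\frac x{1+zx}\Big)^j\mathrm d\nu(x)\Big)^{1/j}.
\]
Expanding~\eqref{eq:terms} and applying H\"older's inequality for \(\tau\), we find
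\[
\partial_u^i\partial_v^{j-i}\Psi=(-1)^{j-1}(j-1)!\,\theta^{2i}(\gamma\theta)^{j-i}h_j^j+O\big(\sqrt z\,(1+h_j)^j+(1+h_j)^{j-1/2}\big).
\]
By Lemma~\ref{lem:nu}, \(h_j^j=O(\log(1/z))\) for \(j\le\kappa\), while a beta integral gives
\[
(k-1)!\,h_k^k\sim\Gamma(\kappa+1)\Gamma(k-\kappa)K_\nu z^{\kappa-k}\to\infty.
\]
This proves (b) and (c). For (a), we have \(h_1\to r\). Moreover \(\tau(\hat R)=1-\tau(z\hat HR)\), and since \((z\hat H)^2\preceq zH\),
\[
|\tau(z\hat HR)|\le\|z\hat H\|_2\|R\|_2\le r\sqrt z.
\]
The first derivatives therefore tend to \(\theta^2r-2\theta=-g\) and to \(\gamma\theta r\).
\end{proof}

\section{Convergence of the entries and of the conjugate kernel}\label{sec:ck}

We use the one-layer case of the conjugate kernel theorem of Fan and Wang~\cite[Theorem~3.4]{FW}. Let \(\Xi\) be a deterministic matrix with columns \(\Xi_1,\dots,\Xi_m\), such that \(\hat\mu_{\Xi^\top\Xi}\to\mu_0\) and
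\begin{equation}\label{eq:FW}
\|\Xi\|\le C,\qquad\sum_j(|\Xi_j|^2-1)^2\le C,\qquad\max_{i,j}|\langle\Xi_i,\Xi_j\rangle-\delta_{ij}|=o(m^{-1/4}).
\end{equation}
Let \(\sigma\) have bounded first and second derivatives, with mean zero and variance one under the standard Gaussian law, and let \(b_\sigma\) be the Gaussian mean of \(\sigma'\). Let \(G\) be a standard Gaussian matrix with \(p\) rows, where \(m/p\to c\in(0,\infty)\). Then the spectral measure of \(p^{-1}\sigma(G\Xi)^\top\sigma(G\Xi)\) converges almost surely to \(\MP_c\boxtimes(1-b_\sigma^2+b_\sigma^2\mu_0)\).

The covariance in~\eqref{eq:reduce} is not bounded in norm, so we must truncate it. This is possible because no part of its trace escapes to infinity.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ck}}]
By~\eqref{eq:reduce}, \(\E\|f(W_tX)-f(\widetilde W_tX)\|_F^2=o(pm)\). In both statements we may thus replace \(W_t\) by \(W=GS^{1/2}\), where \(S=\sigma_*^2I+Q_0\). For \(h>0\), let \(S_h=\min(S,h)\), defined by functional calculus. Lemma~\ref{lem:stable} gives \(n^{-1}\E\tr S\to\sigma_w^2\). By Theorem~\ref{thm:tail}, this is also the mean of the limit \(\sigma_*^2+\rho\) of \(\hat\mu_S\). Hence
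\begin{equation}\label{eq:UI}
\lim_{h\to\infty}\lim_{n\to\infty}\frac1n\E\tr(S-S_h)=0.
\end{equation}

(a) A row of \(W\) is \(\mathsf g^\top S^{1/2}\) with \(\mathsf g\) standard Gaussian. Chebyshev's inequality for \(\mathsf g^\top S_h\mathsf g\), together with~\eqref{eq:UI}, shows that \(n^{-1}\mathsf g^\top S\mathsf g\to\sigma_w^2\) in probability. The \(0\)th coordinate of the row is bounded in \(L^2\). The vector of its other coordinates has a law invariant under the orthogonal group of \(\R^n\), because the bulk inputs do. This vector is thus a uniform point on the unit sphere multiplied by \((\sigma_w+o(1))\sqrt n\). The empirical distribution of its coordinates converges to \(\mathcal N(0,\sigma_w^2)\) in probability. All rows have the same law, so (a) follows by averaging.

(b) Suppose first that \(f\) has bounded first and second derivatives. Let \(S_h'\) be the multiple of \(S_h\) with trace \(n\sigma_w^2\). Its norm is bounded with high probability. Its spectral measure converges in probability to a law \(\rho_h\), and \(\rho_h\to\sigma_*^2+\rho\) as \(h\to\infty\).

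Put \(\Xi=\sigma_w^{-1}(S_h')^{1/2}X\). We claim that~\eqref{eq:FW} holds with high probability. The first condition follows from the usual bound on the norm of a sub-Gaussian matrix. The third follows, with the bound \(n^{-1/3}\), from the Hanson--Wright inequality~\cite{RV} and a union bound. By the same inequality, the conditionally independent terms in the second condition have mean \(O(n^{-1})\) and variance \(O(n^{-2})\), so their sum is bounded with high probability.

The matrix \(\sigma_w^2\Xi^\top\Xi\) has the same nonzero eigenvalues as \((S_h')^{1/2}XX^\top(S_h')^{1/2}\). By the Marchenko--Pastur theorem, its spectral measure converges to the law \(\varsigma_h\), defined like \(\varsigma\) with \(\rho_h\) in place of \(\sigma_*^2+\rho\). We now apply the theorem of Fan and Wang conditionally on \(\Xi\), along subsequences on which its hypotheses hold almost surely, with
\[
\sigma(x)=\frac{f(\sigma_wx)-\E f(\zeta)}{\sqrt{\var f(\zeta)}},\qquad b_\sigma^2=\frac{\sigma_w^2c_1}{\var f(\zeta)}.
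\]
Subtracting \(\E f(\zeta)\) changes the feature matrix by rank at most one. So the conjugate kernel with weights \(W^{(h)}=G(S_h')^{1/2}\) has the limit \(\MP_{\psi/\phi}\boxtimes(c_0+c_1\varsigma_h)\).

To remove the truncation, note that
\[
\frac1{pm}\E\big[\|f(WX)-f(W^{(h)}X)\|_F^2\ \big|\ S\big]\le\frac{\mathrm{Lip}(f)^2}{n}\big\|S^{1/2}-(S_h')^{1/2}\big\|_F^2.
\]
We have \(\|S^{1/2}-S_h^{1/2}\|_F^2\le\tr(S-S_h)\). The scalar factor between \(S_h'\) and \(S_h\) tends to one in probability when \(n\to\infty\) and then \(h\to\infty\). By~\eqref{eq:UI}, the right-hand side therefore tends to zero in probability in the same iterated limit. The Hoffman--Wielandt inequality and the weak continuity of \(\boxtimes\) give convergence to \(\mu^f\).

A general Lipschitz \(f\) is the uniform limit of its mollifications, which have bounded first and second derivatives. The constants \(c_0\) and \(c_1=\sigma_w^{-4}(\E\,\zeta f(\zeta))^2\) are continuous under uniform convergence. The same two tools then give the convergence for \(f\).

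If \(c_1>0\), Theorem~\ref{thm:tail} and~\eqref{eq:MPtail} give \(\bar\varsigma(x)\sim\phi^{1-\kappa}Kx^{-\kappa}\). A second use of~\eqref{eq:MPtail} gives the tail of \(\mu^f\).
\end{proof}

\end{document}
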